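\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sym}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Blow-up for matrix-valued Navier-Stokes equations]
{Finite Time Blow-up for the Navier-Stokes Equations with Matrix-Valued Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35B44, 35Q35. Secondary: 35K58, 35Q30, 35Q92.}
\keywords{Navier-Stokes equations, critical spaces, finite time blow-up,
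energy identity, vorticity equation, convection-diffusion equations}

\begin{abstract}
The theory of critical spaces yields global existence for equations of
Navier-Stokes type under an a priori condition on the solution. We show that
this condition can fail for a system of differential equations which retains
the symmetries, the critical spaces, the local energy balance, the helicity
balance and the vorticity equation of the Navier-Stokes problem. Namely, if the
components of the velocity are real symmetric $3\times3$ matrices, multiplied
by $(ab+ba)/2$, then the unforced Navier-Stokes equations in $\R^3$ have
solutions with smooth, compactly supported data which blow up in finite time.
For any given $r>2$ the $L_r$-norm can be made to diverge. The proof rests on an
exact reduction to a Keller-Segel equation with quadratic damping in five
dimensions. Higher dimensions and balls with slip boundary conditions are
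treated as well.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about nonlinear parabolic equations with large data takes
the form of an alternative: either the solution exists for all times, or it
leaves every compact subset of a critical space. Pr\"uss, Simonett and Wilke
\cite{PSW18} established this alternative, and an integral criterion of Serrin
type, for a general class of evolution equations with bilinear nonlinearities.
The leading example is the Navier-Stokes problem
\begin{equation}\label{NS}
\partial_t u+u\cdot\nabla u-\Delta u+\nabla\pi=0,\quad \dv u=0,\quad u(0)=u_0
\end{equation}
in $\R^d$, with critical spaces $B^{d/q-1}_{qp}(\R^d)$. For $d=2$ the energy
decides the alternative in favor of global existence. For $d\ge3$ it does not,
and one would like to know whether the remaining structure of the equations can
supply the missing bound.

Scaling and bilinear estimates alone cannot. This is shown by the models of
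Montgomery-Smith \cite{MS01} and Gallagher and Paicu \cite{GP09}, and by the
complex solutions of Li and Sinai \cite{LS08}; see also Miller \cite{Mil23}.
None of these has a coercive energy identity. Plech\'a\v c and \v Sver\'ak
\cite{PS03} studied a differential model with such an identity and found
evidence for singularities in dimensions $d\ge5$. The closest result is due to
Tao \cite{Tao16}, who proved blow-up in $\R^3$ for an equation which obeys the
global energy identity. His nonlinearity is obtained from that of \eqref{NS} by
averaging over rotations, dilations and Fourier multipliers, and it is no longer
given by a differential expression. His theorem therefore does not restrict
arguments which use the local energy balance or the vorticity equation. Partial
regularity \cite{CKN82} and the $L_3$-criterion \cite{ESS03} are proved by
arguments of just this kind.

Here we leave the equations as they are and enlarge the range of the unknowns.
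Let $\Sym_n$ be the space of real symmetric $n\times n$ matrices, with the
commutative product and the inner product
$$ a\circ b=\tfrac12(ab+ba),\qquad (a|b)={\rm tr}\,(ab).$$
We look for functions $u_1,\dots,u_d$ and $\pi$ on $[0,T)\times\R^d$, with
values in $\Sym_n$, such that
\begin{equation}\label{MNS}
\partial_t u_i+u_j\circ\partial_ju_i-\Delta u_i+\partial_i\pi=0,\quad
\partial_ju_j=0,\quad u(0)=u_0 .
\end{equation}
Repeated spatial indices are summed from $1$ to $d$. For $n=1$ this is
\eqref{NS}, and diagonal matrices give $n$ independent copies of \eqref{NS}. We
will see that
\begin{enumerate}
\item problem \eqref{MNS} has the symmetries, the critical spaces, the local
energy balance, the helicity balance and the vorticity equation of \eqref{NS},
and it is globally well-posed if $d=2$;
\item smooth solutions of \eqref{MNS} can break down in finite time if
$n\ge d\ge3$.
\end{enumerate}
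The second assertion is our main result.

\begin{theorem}\label{main}
Let $n\ge d\ge3$, let $J>(d+2)/(d-2)$ be an integer, and set
$$\sigma=\frac{2}{d+2}+\frac1{2J}<\frac12 .$$
Then there is a solenoidal $u_0\in C_c^\infty(\R^d;\Sym_n^d)$ for which
\eqref{MNS} has a solution
$$u\in C^\infty([0,1);H^k_2(\R^d;\Sym_n^d))\quad\text{for all }k\in\NN$$
with the following properties. For some $c>0$ and all $t\in[0,1)$,
\begin{equation}\label{lower}
|u(t,x)|\ge \frac{c\,|x|}{1-t}\quad\text{for }|x|\le(1-t)^\sigma,
\end{equation}
and for $2\le r\le\infty$,
\begin{equation}\label{norms}
|u(t)|_{B^{-1}_{\infty\infty}}\ge c\,(1-t)^{2\sigma-1},\qquad
|u(t)|_{L_r}\ge c\,(1-t)^{\sigma(1+d/r)-1}.
\end{equation}
\end{theorem}

As $L_d$ and all spaces $B^{d/q-1}_{qp}$ embed into $B^{-1}_{\infty\infty}$,
each of these critical norms diverges at a power rate. The failure goes well
beyond the critical level. Given any $r>2$, the second exponent in \eqref{norms}
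is negative for large $J$. Thus the energy is the end of the scale of a priori
bounds: there is none in $L_r$ for $r>2$, and hence none in $H^s_2$ for $s>0$.

Theorem \ref{main} does not decide the regularity problem for \eqref{NS}, which
is the case $n=1$, and we have no result for $n=2$. It shows that a proof of
global regularity for \eqref{NS} has to use a property which is lost in passing
from real numbers to $\Sym_3$. No bilinear estimate and no quadratic
conservation law is such a property, see Section \ref{sec:structure}.

The proof has two parts. In Section \ref{sec:reduction} we find an invariant
class for \eqref{MNS}, which consists of the fields
$$u=-\PP\big(\rho(t,|x|)\nabla M\big),\qquad
M(x)=\frac{2}{d-2}\Big(xx^{\sf T}-\frac{|x|^2}{d}I\Big),$$
where $\PP$ is the Helmholtz projection. The class is invariant because the
matrix $M(x)$ satisfies a quadratic equation. If $\rho$ is read as a radial
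function of $z\in\R^{d+2}$, then \eqref{MNS} turns into the scalar equation
\begin{equation}\label{CD}
\partial_t\rho-\Delta\rho=\theta\,\bar\rho\;z\cdot\nabla\rho+\rho^2
\end{equation}
with $\theta=2/(d+2)$. Here $\bar\rho(z)$ is the mean value of $\rho$ over the
ball of radius $|z|$ about the origin. Along the constant solution $1/(1-t)$ of
\eqref{CD}, the drift shrinks lengths by the factor $(1-t)^\theta$. This stays
above the diffusion length $(1-t)^{1/2}$ precisely when $d>2$. In Section
\ref{sec:blowup} we turn this observation into a construction of localized
solutions of \eqref{CD} which blow up. Theorem \ref{main} is deduced in Section
\ref{sec:proof}, and Section \ref{sec:further} contains further applications.

\section{The Navier-Stokes equations with matrix-valued velocity}
\label{sec:structure}

We first collect the identities which \eqref{MNS} inherits from \eqref{NS}, and
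then place the problem in the framework of \cite{PSW18}. The proof of Theorem
\ref{main} does not depend on this section.

\subsection{Symmetries and Balance Laws}
Choose an orthonormal basis $(e_a)$ of $\Sym_n$ and write $u=\sum_au^ae_a$,
$\pi=\sum_a\pi^ae_a$. The $u^a$ are ordinary solenoidal vector fields, and
\eqref{MNS} reads
\begin{equation}\label{coupled}
\partial_tu^a+\sum_{b,c}\Gamma_{abc}\,u^b\cdot\nabla u^c-\Delta u^a
+\nabla\pi^a=0,\qquad \Gamma_{abc}=(e_a|e_b\circ e_c).
\end{equation}
So the nonlinearity is a finite sum of ordinary convection terms, and it obeys
every bilinear estimate which these do. The constants $\Gamma_{abc}$ are
symmetric in all three indices. If a trilinear map $T$ satisfies $T(v,v,v)=0$
for all solenoidal $v$, then its symmetrization vanishes, and therefore
\begin{equation}\label{polar}
\sum_{a,b,c}\Gamma_{abc}\,T(u^a,u^b,u^c)=0 .
\end{equation}
Likewise, $\sum_{b,c}\Gamma_{abc}B(u^b,u^c)=0$ if $B$ is bilinear and $B(v,v)=0$
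for all solenoidal $v$. We record the consequences for smooth solutions which
decay at infinity.

\medskip\noindent
{\bf (i)} The nonlinearity has the conservation form $\partial_j(u_j\circ u_i)$
with a symmetric stress, and $-\Delta\pi=\partial_i\partial_j(u_i\circ u_j)$.
The system is invariant under rigid motions, under the scaling
$u\mapsto\lambda u(\lambda^2t,\lambda x)$, and under the Galilei transformations
$u_i\mapsto u_i(t,x-tV)+V_iI$, $V\in\R^d$.

\medskip\noindent
{\bf (ii)} Since
$(u_j\circ\partial_ju_i|u_i)=\frac12(u_j|\partial_j(u_i\circ u_i))$, we have the
local energy balance
\begin{equation}\label{energy}
(\partial_t-\Delta)\tfrac12|u|^2+|\nabla u|^2
+\partial_j\big(u_j\,\big|\,\tfrac12u_i\circ u_i+\pi\big)=0 .
\end{equation}

\medskip\noindent
{\bf (iii)} Let $d=3$ and $\omega={\rm rot}\,u$. The quadratic identity
${\rm rot}(v\cdot\nabla v)=v\cdot\nabla{\rm rot}\,v-{\rm rot}\,v\cdot\nabla v$
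gives the vorticity equation
$$\partial_t\omega+u_j\circ\partial_j\omega-\omega_j\circ\partial_ju
-\Delta\omega=0 .$$

\medskip\noindent
{\bf (iv)} Let $S$ be a symmetric linear operator on solenoidal fields such that
$\int (v\cdot\nabla v)\cdot Sv\,dx=0$ for all $v$. By \eqref{polar}, the
nonlinearity does not contribute to the time derivative of
$\sum_a\int u^a\cdot Su^a\,dx$. This covers the helicity for $d=3$ and the
enstrophy for $d=2$.

\medskip
For $n\ge2$ the product $\circ$ is not associative, and $u_j\circ\partial_j$ is
not a derivation. Accordingly, the particle trajectories, Kelvin's circulation
theorem, and the maximum principle for the head pressure used in \cite{NRS96}
are not available.

\subsection{Critical Spaces}
We use the following part of \cite[Theorems 2.1 and 2.4]{PSW18}. Let $X_0$ be a
UMD space, let $A\in\mathcal{BIP}(X_0)$ have power angle less than $\pi/2$ and
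domain $X_1$, and denote the complex interpolation spaces by $X_\beta$. Suppose
that $G:X_\beta\times X_\beta\to X_0$ is bilinear and bounded, where
$1/2<\beta<1$, and that $1<p<\infty$ and $\mu=2\beta-1+1/p\le1$. Then for each
$u_0\in(X_0,X_1)_{2\beta-1,p}$ the equation $\partial_tu+Au=G(u,u)$ has a unique
solution on a maximal interval $[0,t_+)$ such that
\begin{equation}\label{class}
u\in H^1_{p,\mu}((0,a);X_0)\cap L_{p,\mu}((0,a);X_1),\qquad a<t_+ .
\end{equation}
The index $\mu$ stands for the time weight $t^{1-\mu}$. The solution is
continuous with values in $(X_0,X_1)_{2\beta-1,p}$, and $t_+<\infty$ implies
$u\notin L_p((0,t_+);X_\mu)$.

For \eqref{MNS} we take $X_0=\PP H^{-1}_q$, $X_1=\PP H^1_q$, $A=-\Delta$ and
$G(u,v)=-\PP\partial_j(u_j\circ v)$. The embedding
$H^{d/2q}_q\hookrightarrow L_{2q}$ allows for $\beta=1/2+d/4q$, so that
$\mu=1/p+d/2q$. If $d=p=q=2$, then $X_\mu=\PP H^1_2$, and the energy identity
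bounds $u$ in $L_2((0,a);X_\mu)$ uniformly for $a$ in bounded sets. This proves
the following result.

\begin{proposition}\label{prop:wp}
Let $n\ge1$, $d\ge2$, and $p,q\in(1,\infty)$ with $2/p+d/q\le2$. For each
solenoidal $u_0\in B^{d/q-1}_{qp}(\R^d;\Sym_n^d)$, problem \eqref{MNS} has a
unique maximal solution in the class \eqref{class}, and
$u\in C([0,t_+);B^{d/q-1}_{qp})$. If $t_+<\infty$, then
$$u\notin L_p\big((0,t_+);H_q^{2/p+d/q-1}\big).$$
If $d=2$ and $u_0\in L_2$, then the solution with $p=q=2$ is global.
\end{proposition}

For $q\ge2$, the solution in Theorem \ref{main} belongs to the class
\eqref{class} for all $a<1$. Hence it is the solution given by Proposition
\ref{prop:wp}, and $t_+=1$ by \eqref{norms}. Some auxiliary class like
\eqref{class} is needed for uniqueness in Besov spaces of negative order, even
for $n=1$; see Fujii \cite{Fuj26} and Cheskidov and Hou \cite{CH26}.

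Systems of the form \eqref{coupled} with symmetric coefficients go back to
Kraichnan's random coupling model of turbulence \cite{Kra61}. Coefficients which
are invariant under a rotation group, as they are here, were proposed by Mou and
Weichman \cite{MW93}. We do not know of an earlier proof of blow-up for a system
in this class.

\section{Reduction to a convection-diffusion equation}\label{sec:reduction}

Let $d\ge3$. As $\Sym_d$ is a subalgebra of $\Sym_n$ for $n\ge d$, we may assume
$n=d$. Put $m=d+2$ and $\theta=2/m$. A smooth radial function is a smooth
function of $\xi=|x|^2\in[0,\infty)$. We identify it with the function of
$z\in\R^m$ obtained by setting $\xi=|z|^2$, and we write a prime for
$\partial_\xi$. The symbol $\equiv$ means equality of vector fields on $\R^d$ up
to the gradient of a smooth $\Sym_d$-valued function.

\medskip\noindent
{\bf (i)} The matrix polynomial $M(x)=\frac2{d-2}(xx^{\sf T}-\frac\xi dI)$
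satisfies
\begin{equation}\label{M1}
\Delta M=0,\qquad x_j\partial_jM=2M,\qquad M\circ M=\frac2d\,\xi M+c_0\xi^2I,
\end{equation}
the last identity being a consequence of $(xx^{\sf T})^2=\xi\,xx^{\sf T}$. The
values of $c_0$, and of $c_1,c_2$ below, will not matter. We apply
$\frac12\partial_i$ and $\frac12\Delta$ to this identity. As
$\Delta(\xi M)=2(d+4)M$, the result is
\begin{equation}\label{M2}
\begin{aligned}
M\circ\partial_iM&=\frac1d\,(\xi\,\partial_iM+2x_iM)+c_1\xi x_iI,\\
\partial_jM\circ\partial_jM&=\frac{2(d+4)}d\,M+c_2\xi I .
\end{aligned}
\end{equation}
Moreover, $|M|$ and $|\nabla M|$ are positive constant multiples of $|x|^2$ and
$|x|$.

\medskip\noindent
{\bf (ii)} Given a smooth radial $\rho$, let $\psi=\bar\rho/m$, where the mean
values are taken in $\R^m$. Then ${\rm div}_z(\psi z)=\rho$, which means
\begin{equation}\label{psi}
2\xi\psi'+(d+2)\psi=\rho .
\end{equation}
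We define
\begin{equation}\label{ansatz}
u=-\rho\nabla M+2\nabla(\psi M),\quad\text{that is,}\quad
u_i=(2\psi-\rho)\,\partial_iM+4\psi'x_iM .
\end{equation}
By \eqref{M1} and \eqref{psi} we have $\dv(\rho\nabla M)=4\rho'M$ and
$$\Delta(\psi M)=\big(4\xi\psi''+2(d+4)\psi'\big)M=2\rho'M .$$
Hence $\dv u=0$. Furthermore,
\begin{equation}\label{radial}
x_ju_j=-2d\,\psi M,\qquad
\partial_ju_i-\partial_iu_j=-2\rho'\,(x_j\partial_iM-x_i\partial_jM).
\end{equation}

\medskip\noindent
{\bf (iii)} The product being commutative, we have
$u_j\circ\partial_iu_j=\frac12\partial_i(u_j\circ u_j)$. Thus
$$u_j\circ\partial_ju_i\equiv u_j\circ(\partial_ju_i-\partial_iu_j)
=-2\rho'\big((x_ju_j)\circ\partial_iM-x_i\,u_j\circ\partial_jM\big).$$
From \eqref{M1}--\eqref{radial} we get, with smooth scalar functions $f_1,f_2$
of $\xi$,
\begin{align*}
(x_ju_j)\circ\partial_iM&=-2\psi\,(\xi\,\partial_iM+2x_iM)+f_1x_iI,\\
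u_j\circ\partial_jM&=(2\psi-\rho)\,\partial_jM\circ\partial_jM
+8\psi'M\circ M\\
&=\frac2d\big((d+4)(2\psi-\rho)+8\xi\psi'\big)M+f_2I\\
&=-2(2\psi+\rho)M+f_2I .
\end{align*}
Every field $f(\xi)x_iI$ is a gradient, and
$\partial_i(\rho^2M)=4\rho\rho'x_iM+\rho^2\partial_iM$. Therefore
$$u_j\circ\partial_ju_i\equiv4\xi\psi\rho'\,\partial_iM-4\rho\rho'x_iM
\equiv(4\xi\psi\rho'+\rho^2)\,\partial_iM .$$
Here $4\xi\psi\rho'=\theta\bar\rho\,z\cdot\nabla_z\rho$. As $\nabla M$ is linear
in $x$, we also have
\begin{equation}\label{lap}
\Delta(\rho\nabla M)=(4\xi\rho''+2m\rho')\nabla M=(\Delta_z\rho)\nabla M .
\end{equation}
If $\rho$ depends smoothly on time, we arrive at
\begin{equation}\label{residual}
\partial_tu+u_j\circ\partial_ju-\Delta u\equiv
\big(-\partial_t\rho+\Delta_z\rho+\theta\bar\rho\,z\cdot\nabla_z\rho+\rho^2\big)
\nabla M .
\end{equation}

\medskip\noindent
{\bf (iv)} Suppose that $\rho$ and all its derivatives belong to
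$C([0,T);L_1(\R^m)\cap L_\infty(\R^m))$. For radial $f$, the norm of $f\nabla M$
in $L_2(\R^d)$ is a constant multiple of the norm of $f$ in $L_2(\R^m)$. Thus
\eqref{lap} shows that $\rho\nabla M\in C^\infty([0,T);H^k_2(\R^d))$ for all
$k$. By \eqref{psi} and \eqref{ansatz} we have
$|u|\le C|x|(|\rho|+|\bar\rho|)$, and $\bar\rho=O(|z|^{-m})$ at infinity. Hence
$u(t)\in L_2(\R^d)$, and so $u=-\PP(\rho\nabla M)$. Finally, if $\rho(0)$ has
compact support and integral zero over $\R^m$, then $\psi(0)$ has compact
support as well. We have proved the following result.

\begin{proposition}\label{prop:red}
Let $d\ge3$, $m=d+2$ and $\theta=2/m$. Let $\rho$ be a radial solution of
\eqref{CD} in $\R^m$, all of whose derivatives of order $\ge0$ belong to
$C([0,T);L_1\cap L_\infty)$. Then the field $u$ in \eqref{ansatz} belongs to
$C^\infty([0,T);H^k_2(\R^d;\Sym_d^d))$ for all $k$, and it solves \eqref{MNS}
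with a smooth pressure. If $\rho(0)\in C_c^\infty(\R^m)$ has integral zero, then
$u(0)\in C_c^\infty(\R^d;\Sym_d^d)$.
\end{proposition}

Note that $\nabla\pi(t)\in L_2$ by the equation. So the pressure is the usual
one, and the flow is not driven from infinity.

\section{Blow-up for the convection-diffusion equation}\label{sec:blowup}

In this section we consider radial solutions of \eqref{CD} in $\R^m$ for
arbitrary $m\ge3$ and $0<\theta<1/2$. We fix an integer $J$ such that
$\sigma=\theta+1/2J<1/2$, and we put
$$\kappa=\tfrac12-\theta,\qquad \gamma=2\kappa J-1=J(1-2\sigma)>0,\qquad
\la y\ra=(1+|y|^2)^{1/2}.$$

\subsection{Local Existence}\label{ss:local}
Let $Y$ be the space of radial functions in $L_1(\R^m)\cap C_0(\R^m)$. For
$\rho\in Y$ we have $\bar\rho z=m\nabla\Delta^{-1}\rho$, and \eqref{CD} can be
written as
\begin{equation}\label{CDdiv}
\partial_t\rho-\Delta\rho=\theta m\,\dv(\rho\nabla\Delta^{-1}\rho)
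-(\theta m-1)\rho^2 .
\end{equation}
The operator $\nabla\Delta^{-1}$ is a convolution with a kernel in
$L_1+L_\infty$. So it maps $Y$ into the bounded continuous functions, and it
commutes with derivatives. The gradient of the heat kernel has $L_1$-norm
$Ct^{-1/2}$. Thus the contraction principle, applied to Duhamel's formula, gives
for each $\rho_0\in Y$ a unique maximal solution $\rho\in C([0,t_+);Y)$. The time
$t_+$ is lower semicontinuous in $\rho_0$, and the solution depends continuously
on $\rho_0$.

Let $\rho_0\in C_c^\infty$. If \eqref{CDdiv} is differentiated $k$ times, then
the derivatives of order $k$ enter Duhamel's formula linearly. By induction, all
derivatives of $\rho$ belong to $C([0,t_+);L_1\cap C_0)$. The maximum principle
for \eqref{CD} yields $\rho\ge\min\rho_0$, and \eqref{CDdiv} yields
$$\frac d{dt}|\rho|_{L_1}\le|\theta m-1|\,|\rho|_{L_\infty}|\rho|_{L_1}.$$
Consequently, if $t_+<\infty$, then $\rho$ is unbounded from above.

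\subsection{Similarity Variables}
We introduce
$$s=1-t=e^{-\tau},\qquad y=z/\sqrt s,\qquad \phi(\tau,y)=1-s\rho(t,z).$$
Then \eqref{CD} becomes
\begin{equation}\label{phi}
\partial_\tau\phi+\cA\phi-\phi=-\theta\bar\phi\,y\cdot\nabla\phi-\phi^2,\qquad
\cA=-\Delta+\kappa\,y\cdot\nabla .
\end{equation}
Let $H$ be the space of radial functions in
$L_2(\R^m;e^{-\kappa|y|^2/2}dy)$. The Ornstein-Uhlenbeck operator $\cA$ is
selfadjoint in $H$, with $(\cA f|f)_H=|\nabla f|_H^2$. The Laguerre polynomials
provide an orthonormal basis $(P_j)_{j\ge0}$ of $H$ such that $P_j$ is a
polynomial of degree $j$ in $|y|^2$ with positive leading coefficient, and
$\cA P_j=2\kappa jP_j$. We fix $L>0$ so large that
\begin{equation}\label{L}
P_J\ge2,\qquad \bar P_J\ge2,\qquad y\cdot\nabla P_J\ge0\qquad
\text{for }|y|\ge L .
\end{equation}
For a small $\eps>0$ let $\delta(\tau)=\eps e^{-\gamma\tau}$. The function
$\delta P_J$ solves the linear part of \eqref{phi}, and we write
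$$\phi=\delta\,(P_J+h).$$
As $\dv(\bar\phi y)=m\phi$, the remainder $h$ satisfies
\begin{equation}\label{h}
\partial_\tau h+\cA h-2\kappa Jh=\dv F+F_0,\qquad
F=-\frac{\theta\phi\bar\phi}{\delta}\,y,\quad
F_0=\frac{(\theta m-1)\phi^2}{\delta}.
\end{equation}
We set $a_j(\tau)=(h(\tau)|P_j)_H$, and we collect the unstable components in
the vector $a=(a_0,\dots,a_{J-1})\in\R^J$. Below, $C$ denotes constants which
depend only on $m,\theta,J$ and $L$, and $\eps$ is taken small in terms of these
numbers.

\subsection{The Initial Data}\label{ss:data}
Choose a non-increasing $\chi\in C^\infty(\R)$ such that $\chi(r)\ge1-r$ for all
$r$, with equality for $r\le1/2$, and $\chi(r)=0$ for $r\ge2$. For
$\alpha\in\R^J$ with $|\alpha|\le2\sqrt\eps$ we put
$$Q_\alpha=P_J+\sum_{j<J}\alpha_jP_j,\qquad
k_\alpha=\int_{\R^m}\chi(\eps Q_\alpha)\,dz,\qquad
\rho_\alpha=\chi(\eps Q_\alpha)-k_\alpha b .$$
For small $\eps$ we have $|Q_\alpha-P_J|\le P_J/2$ on $\{|y|\ge L\}$. So the
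functions $\chi(\eps Q_\alpha)$ have a common compact support, and $k_\alpha$ is
bounded in $\alpha$. We admit two choices of $b$. The first is $b=0$, which gives
$\rho_\alpha\ge0$. The second is a radial function $0\le b\in C_c^\infty$ with
integral one, supported in $\{\eps P_J\ge4\}$, and spread out so far that
$k_\alpha b\le1$ for all $\alpha$. This gives $\int\rho_\alpha\,dz=0$.

In both cases $\rho_\alpha\in C_c^\infty$ depends continuously on $\alpha$, and
$\rho_\alpha\ge-1$. Let $\rho$ be the solution with initial value $\rho_\alpha$,
so that $\phi(0)=1-\rho_\alpha$. Since $\min\{r,1/2\}\le1-\chi(r)\le r$ for
$r\ge0$, and $k_\alpha b\le\eps P_J/4$ for $|y|\ge L$, we obtain
\begin{equation}\label{init1}
\eps\le\phi(0)\le2\eps P_J\qquad\text{for }|y|\ge L .
\end{equation}
Moreover, $\phi(0)=\eps Q_\alpha$ unless $|y|\ge L$ and $\eps P_J\ge1/3$. On the
latter set, both functions lie between $0$ and $2\eps P_J\le6\eps^2P_J^2$. Hence
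\begin{equation}\label{init2}
\Big|h(0)-\sum_{j<J}\alpha_jP_j\Big|\le6\eps P_J^2\qquad\text{on }\R^m .
\end{equation}

\subsection{A Priori Estimates}
Throughout this subsection we assume that the solution exists for
$0\le\tau\le\tau_1$, and that
\begin{equation}\label{boot}
|h(\tau,y)|\le1\qquad\text{for }0\le\tau\le\tau_1,\ |y|\le L .
\end{equation}
The main point is that this bound on a fixed ball controls the solution
everywhere, because outside the ball both nonlinear terms have a sign.

\begin{lemma}\label{lem:outer}
If \eqref{boot} holds, then $0\le\phi\le2\delta P_J$ for $|y|\ge L$ and
$\tau\le\tau_1$. Consequently, on all of $[0,\tau_1]\times\R^m$,
\begin{equation}\label{global}
|\phi|+|\bar\phi|\le C\delta\la y\ra^{2J},\qquad -1\le\rho\le2/s .
\end{equation}
\end{lemma}

\begin{proof}
We regard \eqref{phi} as the linear equation $\cP\phi=0$, where
$$\cP f=\partial_\tau f-\Delta f+(\kappa+\theta\bar\phi)\,y\cdot\nabla f
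-(1-\phi)f .$$
The inequalities $0\le\phi\le2\delta P_J$ hold for $|y|=L$ by \eqref{L} and
\eqref{boot}, and for $\tau=0$, $|y|\ge L$ by \eqref{init1}. They also hold for
all large $|y|$, since $\phi\to1$ as $|y|\to\infty$, uniformly on $[0,\tau_1]$.
The maximum principle on bounded annuli therefore gives $\phi\ge0$ for
$|y|\ge L$.

By \eqref{L} and \eqref{boot}, the integral of $\phi$ over $\{|y|\le L\}$ is
positive. Hence also $\bar\phi\ge0$ for $|y|\ge L$, and in this region
$$\cP(\delta P_J)=\delta\,\big(\theta\bar\phi\,y\cdot\nabla P_J+\phi P_J\big)
\ge0 .$$
A second application of the maximum principle gives $\phi\le2\delta P_J$.
Together with \eqref{boot} this implies the first estimate in \eqref{global}, and
also $\phi\ge-C\eps\ge-1$, that is, $\rho\le2/s$. The bound $\rho\ge-1$ was noted
in Subsection \ref{ss:local}.
\end{proof}

\begin{lemma}\label{lem:inner}
If \eqref{boot} holds, then on $[0,\tau_1]$ we have
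\begin{gather}
|\dot a_j-2\kappa(J-j)a_j|\le C\delta,\qquad 0\le j\le J,\label{modes}\\
\sup_{|y|\le L}|h(\tau,y)|\le C\Big(\sqrt\eps+\max_{[0,\tau_1]}|a|\Big).
\label{improve}
\end{gather}
\end{lemma}

\begin{proof}
{\bf (i)} By \eqref{global}, the terms on the right of \eqref{h} satisfy
\begin{equation}\label{F}
|F|+|F_0|\le C\delta\la y\ra^{4J+1}.
\end{equation}
For smooth $f$ with polynomially bounded derivatives, an integration by parts
gives
$$|(\dv F+F_0|f)_H|=|(F_0+\kappa\,y\cdot F|f)_H-(F|\nabla f)_H|
\le C\delta\,(|f|_H+|\nabla f|_H).$$
The choice $f=P_j$ yields \eqref{modes}. In particular $|\dot a_J|\le C\delta$.
As $|a_J(0)|\le C\eps$ by \eqref{init2}, and $\int_0^\infty\delta\,d\tau
=\eps/\gamma$, it follows that $|a_J|\le C\eps$.

\medskip\noindent
{\bf (ii)} Next take $f=h-\sum_{j\le J}a_jP_j$. Then
$|\nabla f|_H^2\ge2\kappa(J+1)|f|_H^2$, and \eqref{h} gives
$$\frac12\frac d{d\tau}|f|_H^2+\frac1{J+1}|\nabla f|_H^2
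\le C\delta\,|\nabla f|_H .$$
Hence $\frac d{d\tau}|f|^2_H\le C\delta^2$. Since $|f(0)|_H\le C\eps$ by
\eqref{init2}, we find $|f|_H\le C\eps$, and so
\begin{equation}\label{hH}
|h(\tau)|_H\le|a(\tau)|+C\eps .
\end{equation}

\medskip\noindent
{\bf (iii)} On the ball $B=\{|y|<2L\}$, the operator on the left of \eqref{h}
has bounded coefficients. The local maximum estimate for linear parabolic
equations \cite[Chapter III, \S8]{LSU68}, applied on time intervals of length at
most one, states that
$$\sup_{|y|\le L}|h(\tau,y)|\le C\Big(|h(0)|_{L_\infty(B)}
+\max_{[0,\tau_1]}\big(|h|_{L_2(B)}+|F|_{L_\infty(B)}+|F_0|_{L_\infty(B)}\big)
\Big).$$
Now \eqref{improve} follows from \eqref{init2}, \eqref{F} and \eqref{hH}.
\end{proof}

\subsection{Choice of the Parameters}\label{ss:top}
For $|\alpha|\le2\sqrt\eps$, let $\tau_\alpha\in[0,\infty]$ be the supremum of
all $\tau_1\ge0$ such that the solution exists on $[0,\tau_1]$ and
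$|a|<\sqrt\eps$ on $[0,\tau_1)$.

By \eqref{init2}, we have $|h(0,y)|\le C\sqrt\eps\le1/2$ for $|y|\le L$. If
\eqref{boot} holds for some $\tau_1<\tau_\alpha$, then \eqref{improve} improves
it to $|h|\le C\sqrt\eps\le1/2$. By continuity,
\begin{equation}\label{half}
|h(\tau,y)|\le1/2\qquad\text{for }0\le\tau<\tau_\alpha,\ |y|\le L .
\end{equation}
We claim that $\tau_\alpha=\infty$ for some $\alpha$. Assume the contrary.

\medskip\noindent
{\bf (i)} By \eqref{global}, the solution $\rho$ is bounded for
$\tau<\tau_\alpha$, hence it extends beyond $\tau_\alpha$. It follows that
$|a(\tau_\alpha)|\ge\sqrt\eps$, and that \eqref{boot} holds for some
$\tau_1>\tau_\alpha$. If $|a(\tau_\alpha)|=\sqrt\eps$, then \eqref{modes} gives
$$\frac d{d\tau}|a|^2\ge4\kappa\eps-C\eps^{3/2}>0\qquad
\text{at }\tau=\tau_\alpha .$$
So in any case $|a|>\sqrt\eps$ immediately after $\tau_\alpha$, whereas
$|a|<\sqrt\eps$ before $\tau_\alpha$. By continuous dependence on the data,
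$\tau_\alpha$ is a continuous function of $\alpha$. Therefore
$$\Psi(\alpha)=a(\tau_\alpha)$$
is a continuous map from the ball $\{|\alpha|\le2\sqrt\eps\}$ to
$\R^J\setminus\{0\}$.

\medskip\noindent
{\bf (ii)} By \eqref{init2}, we have $|a(0)-\alpha|\le C\eps$. For
$|\alpha|=2\sqrt\eps$ this implies $\tau_\alpha=0$ and
$\Psi(\alpha)\cdot\alpha>0$. Thus $-2\sqrt\eps\,\Psi/|\Psi|$ is a continuous
self-map of the ball without a fixed point, which contradicts Brouwer's theorem.

\medskip
Fix $\alpha$ with $\tau_\alpha=\infty$. The solution then exists for $0\le t<1$,
and by \eqref{half} and \eqref{global},
$$|s\rho(t,z)-1|\le C\eps\,s^\gamma\,(1+|z|^2/s)^J .$$
As $\gamma=J(1-2\sigma)$, the right side is at most $2^JC\eps\le1/2$ for
$|z|\le s^\sigma$. We have thus established the following theorem.

\begin{theorem}\label{thm:CD}
Let $m\ge3$, $\theta>0$ and $J\in\NN$ satisfy $\sigma=\theta+1/2J<1/2$. Then
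there is a radial $\rho_0\in C_c^\infty(\R^m)$ such that the solution of
\eqref{CD} has $t_+=1$, and
$$\lim_{t\to1}\,(1-t)\rho(t,0)=1,\qquad
\frac12\le(1-t)\rho(t,z)\le\frac32\quad\text{for }|z|\le(1-t)^\sigma .$$
One may require in addition either that $\rho_0\ge0$, or that
$\int\rho_0\,dz=0$.
\end{theorem}

For the semilinear heat equation, blow-up with a flat maximum, governed by a
higher eigenfunction of $\cA$, goes back to Herrero and Vel\'azquez \cite{HV92}
and Bricmont and Kupiainen \cite{BK94}. The topological control of the unstable
modes follows \cite{BK94} and Merle and Zaag \cite{MZ97}. The idea of using a
very flat maximum to overcome diffusion in a damped Keller-Segel equation is due
to Liu, Wang and Zhou \cite{LWZ25}, who treat $m=3$ by weighted energy estimates
around an inviscid profile. In the argument above, Lemma \ref{lem:outer} makes
such a profile unnecessary.

\section{Proof of the main result}\label{sec:proof}

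Let $m=d+2$ and $\theta=2/m$. The condition $J>(d+2)/(d-2)$ is equivalent to
$\sigma<1/2$. Let $\rho$ be the solution from Theorem \ref{thm:CD} with
$\int\rho_0\,dz=0$, and define $u$ by \eqref{ansatz}. By Subsection
\ref{ss:local} and Proposition \ref{prop:red}, $u$ solves \eqref{MNS}, belongs
to $C^\infty([0,1);H^k_2)$ for all $k$, and has its initial value in
$C_c^\infty$.

Put $s=1-t$ and $\ell=s^\sigma$. For $|x|\le\ell$ we have
$\bar\rho\ge1/(2s)$. By \eqref{radial},
$$x_ju_j=-\frac{2d}{d+2}\,\bar\rho\,M .$$
As $|M|$ is a positive multiple of $|x|^2$, this proves \eqref{lower}.
Integration over $\{|x|\le\ell\}$ gives $|u(t)|_{L_r}\ge c\,\ell^{1+d/r}/s$,
which is the second estimate in \eqref{norms}.

For the first one, choose $0\le\eta\in C_c^\infty((0,1))$, $\eta\ne0$, and set
$\Phi_j(x)=\eta(|x|)x_jM(x)$. Then
$$-\int_{\R^d}\big(u_j(t,x)\,\big|\,\Phi_j(x/\ell)\big)\,dx
=\frac{2d}{(d+2)\,\ell^3}\int_{\R^d}\eta(|x|/\ell)\,\bar\rho\,|M|^2dx
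\ge c\,\frac{\ell^{d+1}}s .$$
On the other hand, $|\Phi(\cdot/\ell)|_{B^1_{11}}\le C\ell^{d-1}$ for
$\ell\le1$. By duality,
$$|u(t)|_{B^{-1}_{\infty\infty}}\ge c\,\ell^2/s=c\,s^{2\sigma-1}.$$
This completes the proof of Theorem \ref{main}. \qed

\section{Further Applications}\label{sec:further}

\subsection{Slip Boundary Conditions}
Let $\Omega\subset\R^d$ be the ball of radius $R$ about the origin. We consider
\eqref{MNS} in $\Omega$, with the perfect slip conditions
\begin{equation}\label{slip}
\nu_ju_j=0,\qquad \nu_j(\partial_ju_i-\partial_iu_j)=0\qquad
\text{on }\partial\Omega .
\end{equation}
For $d=3$ these are the Navier conditions of \cite[Section 4]{PSW18}, with
friction coefficient $2/R$. By scaling, we are free to choose $R$.

Let again $m=d+2$ and $\theta=2/m$, and let $B_R$ be the ball of radius $R$ in
$\R^m$. According to \eqref{radial}, the field \eqref{ansatz} satisfies
\eqref{slip} if $\rho$ has mean zero over $B_R$ and $\partial_\nu\rho=0$ on
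$\partial B_R$. Since $g(t)\nabla M$ is a gradient, \eqref{residual} shows that
it suffices to solve
\begin{equation}\label{ball}
\begin{aligned}
\partial_t\rho-\Delta\rho&=\theta\bar\rho\,z\cdot\nabla\rho+\rho^2+g(t)
&&\text{in }B_R,\\
\partial_\nu\rho&=0&&\text{on }\partial B_R,
\end{aligned}
\qquad g=\frac1{|B_R|}\int_{B_R}\rho^2\,dz .
\end{equation}
If $\rho$ has mean zero, then $\bar\rho$ vanishes on $\partial B_R$. As
$\theta m=2$, an integration by parts shows that the right side of \eqref{ball}
is then orthogonal to $1$ and to $\rho$. It is a bounded quadratic map from
$H^1_q(B_R)$ to $L_q(B_R)$ for $q>m$. So \eqref{ball} is locally well-posed for
radial data of mean zero in $H^1_q(B_R)$, the solutions are smooth for $t>0$, and
$g$ is non-increasing. A solution can be continued as long as it is bounded, for
then \eqref{ball} is a linear equation with bounded coefficients.

We take the smallest admissible $J$, so that $\gamma\le2\kappa<1$, and use the
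data $\rho_\alpha$ with integral zero from Subsection \ref{ss:data}. After
$\eps$, we choose $R\ge1/\eps$ so large that all $\rho_\alpha$ are supported in
$B_{R/2}$ and satisfy $g(0)\le\eps^2$. Then $0\le g\le\eps^2$, and $\rho\ge-1$ by
the maximum principle. The function $\phi$ is now defined for $|y|\le R/\sqrt s$,
and it satisfies
$$\cP\phi=-s^2g,\qquad \phi\le2 .$$
We verify that the two lemmas of Section \ref{sec:blowup} remain true, with
constants independent of $R$.

\medskip\noindent
{\bf (i)} In Lemma \ref{lem:outer} we replace the lower barrier $0$ by
$\eps^2s^2$. It lies below $\phi$ for $|y|=L$, where $\phi\ge\delta$, and for
$\tau=0$ by \eqref{init1}. Moreover,
$$\cP(\eps^2s^2)=-(3-\phi)\,\eps^2s^2\le-\eps^2s^2\le\cP\phi .$$
The upper barrier is unchanged, as $\cP\phi\le0$. On the outer boundary, which is
fixed in the original variables, both $\phi-\eps^2s^2$ and $2\delta P_J-\phi$
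have nonnegative outer normal derivative. So the maximum principle applies as
before, and \eqref{global} holds.

\medskip\noindent
{\bf (ii)} In \eqref{h}, the function $F_0$ acquires the term $-s^2g/\delta$.
Its modulus is at most $\eps s^{2-\gamma}\le\delta$, so \eqref{F} still holds.
Let $\zeta=\zeta_0(\sqrt s\,|y|/R)$, where $\zeta_0$ is smooth, equal to $1$ on
$[0,1/2]$, and supported in $[0,1)$. Then $\zeta h$ solves the equation in
\eqref{h} on all of $\R^m$, with $F$ and $F_0$ replaced by
$$\zeta F-2h\nabla\zeta\qquad\text{and}\qquad
\zeta F_0-F\cdot\nabla\zeta
+h\,(\partial_\tau\zeta+\Delta\zeta+\kappa\,y\cdot\nabla\zeta).$$
The factors of $h$ in these expressions are uniformly bounded. They vanish unless
$|y|^2\ge R^2/(4s)\ge1/(4\delta)$, and $|h|\le C\la y\ra^{2J}$ by \eqref{global}.
Hence the new terms are bounded by $C\delta\la y\ra^{2J+2}$, and \eqref{F}
persists. For the same reason, $|(1-\zeta)h(0)|_H\le C\eps$. Thus Lemma
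\ref{lem:inner} holds with $a_j=(\zeta h|P_j)_H$, and $|a(0)-\alpha|\le C\eps$.

\medskip
Subsection \ref{ss:top} now applies without change. It yields a solution of
\eqref{ball} on $[0,1)$ with $s\rho\ge1/2$ for $|z|\le s^\sigma$, and the
associated field $u$ satisfies \eqref{lower}. In particular,
$|u(t)|_{L_d(\Omega)}\ge c\,s^{2\sigma-1}$.

\begin{theorem}\label{thm:ball}
Let $n\ge d\ge3$, and let $\Omega\subset\R^d$ be a ball. Then there are $T>0$ and
a solenoidal $u_0\in C_c^\infty(\Omega;\Sym_n^d)$ such that \eqref{MNS},
\eqref{slip} has a solution which is continuous on $[0,T)\times\bar\Omega$,
smooth on $(0,T)\times\bar\Omega$, and satisfies
$|u(t)|_{L_d(\Omega)}\to\infty$ as $t\to T$.
\end{theorem}

\subsection{Chemotaxis with Quadratic Damping}
For $0\le\lambda<1$, consider the Keller-Segel system
\begin{equation}\label{KS}
\partial_tv-\Delta v=-\dv(v\nabla w)-\lambda v^2,\qquad-\Delta w=v\qquad
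\text{in }\R^m,
\end{equation}
where $w$ is the Newtonian potential of $v$. With $\theta=1/(m(1-\lambda))$ and
$v=\theta m\rho$, this is equation \eqref{CDdiv}. The condition $\theta<1/2$
means $\lambda<1-2/m$, and Theorem \ref{thm:CD} has the following consequence.

\begin{corollary}
Let $m\ge3$ and $0\le\lambda<1-2/m$. Then there is a nonnegative radial
$v_0\in C_c^\infty(\R^m)$ for which the solution of \eqref{KS} blows up in finite
time.
\end{corollary}

The number $1-2/m$ is the threshold for global existence found by Tello and
Winkler \cite{TW07}; see Kang and Stevens \cite{KS16} for the borderline case.
Blow-up was proved by Fuest \cite{Fue21} in balls for $m\ge5$ and
$\lambda<1-4/m$, and in \cite{LWZ25} for $m=3$ and $\lambda<1/3$. The
three-dimensional case of Theorem \ref{main} corresponds to $m=5$ and
$\lambda=1/2$, which lies in neither range.

\subsection{Galerkin Approximation of Random Flows}
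Suppose that the initial value in \eqref{NS}, with $d=3$, depends on a uniformly
distributed direction $e\in S^2$. The stochastic Galerkin method \cite{LMK10} of
order two projects the equations, in the variable $e$, onto the space $V$ of
spherical harmonics of degree at most two. Let $\Pi$ be the orthogonal projection
of $L_2(S^2)$ onto $V$. The Galerkin system is then \eqref{MNS}, with $\Sym_n$
replaced by $V$ and $f\circ g=\Pi(fg)$.

In Sections \ref{sec:reduction} and \ref{sec:proof} we only used that the product
is commutative, that \eqref{M1} holds with some fixed element $I$, and that $|M|$
and $|\nabla M|$ are positive multiples of $|x|^2$ and $|x|$. All of this is true
in $V$, with $I=1$ and
$$M(x)(e)=\tfrac72\big((x\cdot e)^2-\tfrac13|x|^2\big)
=\tfrac73|x|^2\,p_2(x\cdot e/|x|).$$
Indeed, the Legendre polynomials satisfy
$p_2^2=\frac15+\frac27p_2+\frac{18}{35}p_4$, so that
$M\circ M=\frac23|x|^2M+c_0|x|^4$.

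\begin{corollary}
The assertions of Theorem \ref{main} for $d=3$ hold for the Galerkin system with
values in $V$.
\end{corollary}

For each fixed $e$, the initial value constructed here is an axisymmetric flow
without swirl, for which \eqref{NS} is globally regular \cite{UY68}. In this
example the singularity is thus produced by the truncation of the product, and it
should not be read as evidence for blow-up in \eqref{NS} itself.

\begin{thebibliography}{99}

\bibitem{BK94} J.~Bricmont, A.~Kupiainen,
Universality in blow-up for nonlinear heat equations.
{\em Nonlinearity} {\bf 7} (1994), 539--575.

\bibitem{CKN82} L.~Caffarelli, R.~Kohn, L.~Nirenberg,
Partial regularity of suitable weak solutions of the Navier-Stokes equations.
{\em Comm. Pure Appl. Math.} {\bf 35} (1982), 771--831.

\bibitem{CH26} A.~Cheskidov, H.~Hou,
On non-uniqueness of mild solutions and stationary singular solutions to the
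Navier-Stokes equations. arXiv:2603.03666.

\bibitem{ESS03} L.~Escauriaza, G.~Seregin, V.~\v Sver\'ak,
$L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness.
{\em Russian Math. Surveys} {\bf 58} (2003), 211--250.

\bibitem{Fue21} M.~Fuest,
Approaching optimality in blow-up results for Keller-Segel systems with
logistic-type dampening.
{\em NoDEA Nonlinear Differential Equations Appl.} {\bf 28} (2021), Paper 16.

\bibitem{Fuj26} M.~Fujii,
Sharp non-uniqueness for the Navier-Stokes equations in scaling critical spaces.
arXiv:2602.19846.

\bibitem{GP09} I.~Gallagher, M.~Paicu,
Remarks on the blow-up of solutions to a toy model for the Navier-Stokes
equations. {\em Proc. Amer. Math. Soc.} {\bf 137} (2009), 2075--2083.

\bibitem{HV92} M.A.~Herrero, J.J.L.~Vel\'azquez,
Flat blow-up in one-dimensional semilinear heat equations.
{\em Differential Integral Equations} {\bf 5} (1992), 973--997.

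\bibitem{KS16} K.~Kang, A.~Stevens,
Blowup and global solutions in a chemotaxis-growth system.
{\em Nonlinear Anal.} {\bf 135} (2016), 57--72.

\bibitem{Kra61} R.H.~Kraichnan,
Dynamics of nonlinear stochastic systems.
{\em J. Math. Phys.} {\bf 2} (1961), 124--148.

\bibitem{LSU68} O.A.~Lady\v zenskaja, V.A.~Solonnikov, N.N.~Ural'ceva,
{\em Linear and Quasi-linear Equations of Parabolic Type}.
Amer. Math. Soc., Providence, 1968.

\bibitem{LMK10} O.P.~Le Ma\^{\i}tre, O.M.~Knio,
{\em Spectral Methods for Uncertainty Quantification}. Springer, 2010.

\bibitem{LS08} D.~Li, Ya.G.~Sinai,
Blow ups of complex solutions of the 3D Navier-Stokes system and renormalization
group method. {\em J. Eur. Math. Soc.} {\bf 10} (2008), 267--313.

\bibitem{LWZ25} J.~Liu, Y.~Wang, T.~Zhou,
Finite time blowup for Keller-Segel equation with logistic damping in three
dimensions. Preprint, 2025.

\bibitem{MZ97} F.~Merle, H.~Zaag,
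Stability of the blow-up profile for equations of the type
$u_t=\Delta u+|u|^{p-1}u$. {\em Duke Math. J.} {\bf 86} (1997), 143--195.

\bibitem{Mil23} E.~Miller,
Finite-time blowup for a Navier-Stokes model equation for the self-amplification
of strain. {\em Anal. PDE} {\bf 16} (2023), 997--1032.

\bibitem{MS01} S.~Montgomery-Smith,
Finite time blow up for a Navier-Stokes like equation.
{\em Proc. Amer. Math. Soc.} {\bf 129} (2001), 3025--3029.

\bibitem{MW93} C.-Y.~Mou, P.B.~Weichman,
Spherical model for turbulence.
{\em Phys. Rev. Lett.} {\bf 70} (1993), 1101--1104.

\bibitem{NRS96} J.~Ne\v cas, M.~R\r u\v zi\v cka, V.~\v Sver\'ak,
On Leray's self-similar solutions of the Navier-Stokes equations.
{\em Acta Math.} {\bf 176} (1996), 283--294.

\bibitem{PS03} P.~Plech\'a\v c, V.~\v Sver\'ak,
Singular and regular solutions of a nonlinear parabolic system.
{\em Nonlinearity} {\bf 16} (2003), 2083--2097.

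\bibitem{PSW18} J.~Pr\"uss, G.~Simonett, M.~Wilke,
Critical spaces for quasilinear parabolic evolution equations and applications.
{\em J. Differential Equations} {\bf 264} (2018), 2028--2074.

\bibitem{Tao16} T.~Tao,
Finite time blowup for an averaged three-dimensional Navier-Stokes equation.
{\em J. Amer. Math. Soc.} {\bf 29} (2016), 601--674.

\bibitem{TW07} J.I.~Tello, M.~Winkler,
A chemotaxis system with logistic source.
{\em Comm. Partial Differential Equations} {\bf 32} (2007), 849--877.

\bibitem{UY68} M.R.~Ukhovskii, V.I.~Yudovich,
Axially symmetric flows of ideal and viscous fluids filling the whole space.
{\em J. Appl. Math. Mech.} {\bf 32} (1968), 52--61.

\end{thebibliography}

\end{document}
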